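\documentclass[aps,prx,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Sharp Fidelity Guarantees in Quantum Parameter Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum parameter learning asks how likely one measurement of a sensor is to return an unknown parameter within a tolerance $\delta$. Belliardo, Gardner, Jiang, and Clerk recently bounded this probability from below, for a uniform prior, using pairwise fidelities alone. Their bound pays for pairs of nearby states, so the failure probability it certifies decays no faster than $1/\delta$. We show that it suffices to pay for pairs whose acceptance windows are disjoint. For any finite family of mixed states, one measurement succeeds on each state with probability at least $1/(1+s)$, where $s$ is the sum of its fidelities with the states more than $2\delta$ away. This bound is sharp. For continuous models it gives minimax and arbitrary-prior guarantees. It also gives a worst-case mean-squared error of the order of the inverse quantum Fisher information whenever the fidelity decays fast enough on the corresponding scale. For many copies, the error exponent is at least the pairwise fidelity exponent. This value is exact for a qubit model, which shows that the pairwise Chernoff exponent is not always achievable, contrary to an expectation of Meyer \emph{et al.} For phase-agnostic Rabi-frequency learning, we improve the precision certified by the earlier fidelity bound by a factor of 35 at long times, and we determine the optimal minimax precision within a factor of five at all times.
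\end{abstract}

\maketitle

\section{Introduction}

The precision of a quantum sensor is usually assessed through the quantum Fisher information (QFI) and the Cram\'er--Rao bound~\cite{BC}. These tools describe small deviations from a known parameter value, probed many times. When the prior range is wide and the experiment is run once, a more direct figure of merit is the probability that the estimate lies within a tolerance $\delta$ of the truth. This is the setting of \emph{parameter learning}, or probably-approximately-correct metrology~\cite{Meyer}.

Fidelities give a simple no-go result in this setting. No estimate is acceptable for two parameter values more than $2\delta$ apart, so learning must sometimes fail if the corresponding states overlap. Belliardo, Gardner, Jiang, and Clerk~\cite{BGJC} showed that fidelities can also certify success. Their main result is a lower bound on the uniform-prior success probability of an arbitrary mixed-state model. It is useful because fidelities are often known in closed form when the states themselves are intractable.

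The two bounds, however, involve different pairs of states. The no-go result concerns distant pairs. The guarantee divides the parameter range into blocks and pays for every pair in different blocks, including almost identical states on either side of a boundary. Reference~\cite{BGJC} shows by a counterexample that, for the pretty good measurement (PGM) used in its proof, the sum cannot be restricted to pairs outside the tolerance band.

In this manuscript, we remove the nearby pairs by changing the measurement. We enlarge the Hilbert space so that distant states become exactly orthogonal, and then orthogonalize along the parameter axis. The resulting guarantee involves the same pairs as the no-go result, apart from a local discretization correction. It holds for each parameter value separately, so it covers the minimax setting and every prior.

The construction also controls all tolerances with one measurement, which gives a single-shot upper bound on the mean-squared error (MSE) of Cram\'er--Rao form. Finally, it yields the multicopy error exponent that fidelities can guarantee, a question left for future work in Ref.~\cite{BGJC}. Explicit examples show that the coefficient of our finite bound, the power of the fidelity in our continuum bound, and the multicopy exponent are each optimal.

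\subsection{Outline of the manuscript}

Section~\ref{sec:background} fixes the notation and recalls the existing bounds. Section~\ref{sec:results} states the new guarantees and relates them to earlier work. Section~\ref{sec:applications} applies them to a driven, dissipative spin, and Sec.~\ref{sec:discussion} discusses their limits. The appendices contain the proofs.

\section{Background}
\label{sec:background}

\subsection{Quantum parameter learning}

We consider states $\{\hat\rho_\theta\}_{\theta\in\Theta}$ on a separable Hilbert space $\mathcal H$. The set $\Theta$ is a compact interval of length $|\Theta|$, and $\hat\rho_\theta$ is continuous in trace norm. A positive operator-valued measure (POVM) $\mathcal M$ returns an estimate $\check\theta$ with distribution $\Prob_\theta$. The minimax and Bayesian success probabilities are
\begin{equation}
\eta_\PL(\delta)\equiv\sup_{\mathcal M}\inf_\theta\Prob_\theta[|\check\theta-\theta|\le\delta],
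\qquad
\bar\eta_\PL(\mu,\delta)\equiv\sup_{\mathcal M}\int\dd\mu(\theta)\,\Prob_\theta[|\check\theta-\theta|\le\delta].
\end{equation}
We allow any real outcome, since moving it to the nearest point of $\Theta$ never increases the error. As in Ref.~\cite{BGJC}, the threshold for successful learning is $3/4$.

A \emph{grid of spacing $h$} is a set of points $\theta_1<\dots<\theta_K$ in $\Theta$, with $\theta_{k+1}-\theta_k=h$, such that every $\theta\in\Theta$ is within $h/2$ of a nearest grid point $\theta_{k(\theta)}$. Such a grid exists for every $h>0$.

\subsection{Fidelity and the binary hypothesis-testing bound}

We use the fidelity $F(\hat\rho,\hat\sigma)\equiv\|\sqrt{\hat\rho}\sqrt{\hat\sigma}\|_1$ and the Bures angle $A\equiv\arccos F$, which is a metric. The trace distance satisfies $1-F\le D\le\sqrt{1-F^2}$. Since measurements do not decrease the fidelity~\cite{NC}, every effect $0\le\hat E\le\hat{\mathbb I}$ obeys
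\begin{equation}
\arcsin\sqrt{\Tr\hat\rho\hat E}\le\arcsin\sqrt{\Tr\hat\sigma\hat E}+A(\hat\rho,\hat\sigma).
\label{eq:angle}
\end{equation}

We describe a model globally by its \emph{fidelity envelope}
\begin{equation}
f(r)\equiv\max\{F(\hat\rho_\theta,\hat\rho_{\theta'}):|\theta-\theta'|\ge r\},
\end{equation}
with $f(r)=0$ for $r>|\Theta|$. We describe it locally by a \emph{speed} $\Lambda>0$, meaning any constant such that
\begin{equation}
A(\hat\rho_\theta,\hat\rho_{\theta'})\le\Lambda|\theta-\theta'|.
\end{equation}
For a regular model with QFI $\mathcal F(\theta)$, one may take $\Lambda=\frac12\max_\theta\sqrt{\mathcal F(\theta)}$~\cite{BC}.

A learner distinguishes any two parameter values more than $2\delta$ apart. For $2\delta<|\Theta|$, the Helstrom bound and continuity therefore give~\cite{Meyer,BGJC}
\begin{equation}
1-\eta_\PL(\delta)\ge\tfrac12\Big(1-\sqrt{1-f(2\delta)^2}\Big)\ge\tfrac14f(2\delta)^2.
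\label{eq:binary}
\end{equation}

\subsection{Insufficiency of the block guarantee}

Let $L$ be a Lipschitz constant of the model in trace distance. Reference~\cite{BGJC} takes a grid of spacing $h=\min\{2\delta,0.1/L\}$ with $|\Theta|=Kh$, and groups it into blocks of $\ell=\lfloor\delta/h+1/2\rfloor$ consecutive points. With $F_{kl}\equiv F(\hat\rho_{\theta_k},\hat\rho_{\theta_l})$ and $\mu_U$ the uniform prior, its main result is
\begin{equation}
\bar\eta_\PL(\mu_U,\delta)\ge1-\tfrac12S_{\rm block}-C(\mu_U),
\label{eq:old}
\end{equation}
where
\begin{equation}
S_{\rm block}\equiv\frac1K\sum_{k,l\text{ in different blocks}}F_{kl},
\qquad
C(\mu)\equiv\int\dd\mu(\theta)\sqrt{1-F^2(\hat\rho_\theta,\hat\rho_{\theta_{k(\theta)}})}.
\label{eq:C}
\end{equation}
Double sums run over ordered pairs throughout.

The block boundaries limit this bound for every model. Suppose that $L\delta\ge1$, so that $10\le\ell\le10.5L\delta$, and that the grid consists of $B\ge2$ full blocks. For $j\le9$, each boundary is straddled by $j$ unordered pairs at distance $jh$, and each has fidelity at least $1-j/10$. Hence
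\begin{equation}
\tfrac12S_{\rm block}\ge\frac{B-1}{B\ell}\sum_{j=1}^9j\Big(1-\frac j{10}\Big)\ge\frac{3}{4L\delta}.
\label{eq:floor}
\end{equation}
This floor remains even if all distant states are orthogonal. For $n$ copies one can take $L=\sqrt n\,\Lambda$, and the certified failure probability then falls no faster than $n^{-1/2}$.

\section{Results}
\label{sec:results}

We begin with a guarantee for finitely many hypotheses. All the other guarantees follow from it.

\subsection{Multi-hypothesis testing with acceptance intervals}

\begin{result}[Interval guarantee---mixed states]
\label{res:interval}
Let $\hat\rho_1,\dots,\hat\rho_K$ be states, let $I_1,\dots,I_K\subset\mathbb R$ be nonempty compact intervals, and let $w_1,\dots,w_K>0$. There is one POVM, with finitely many real outcomes, such that for every $k$ and every interval $J\supseteq I_k$,
\begin{equation}
\Prob_k[\check\theta\in J]\ge\frac1{1+s_k(J)},
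\qquad
s_k(J)\equiv\sum_{l\,:\,I_l\cap J=\emptyset}\frac{w_l}{w_k}F(\hat\rho_k,\hat\rho_l).
\label{eq:interval}
\end{equation}
\end{result}

Here, $\Prob_k$ is the outcome distribution on $\hat\rho_k$, and $I_k$ is the set of answers accepted for that state. The weights $w_k$ are free and shift the error between hypotheses. For $J=I_k$, a state whose interval meets $I_k$ costs nothing, however close it is to $\hat\rho_k$.

The proof is in Appendix~\ref{app:interval}. For each pair with disjoint intervals, we append to $\sqrt{\hat\rho_k}$ and $\sqrt{\hat\rho_l}$ auxiliary components that cancel their overlap. For equal weights, each component has squared norm $F(\hat\rho_k,\hat\rho_l)$. Orthogonalizing the enlarged family from left to right then locates it without error. We apply the same measurement to the original states.

Equation~\eqref{eq:interval} is sharp. For every $g\in(0,1)$, Appendix~\ref{app:four} gives four qubit states for which it guarantees the success probabilities $\frac1{1+g},1,1,\frac1{1+g}$. No measurement raises one of these without lowering another.

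The freedom in $J$ extends the result to estimation. Take $I_k=\{\theta_k\}$, and let $c\ge0$ be any cost that vanishes at $\theta_k$ and is nondecreasing as one moves away on either side. The sets $J_u=\{x:c(x)\le u\}$ are intervals. Integrating $\Prob_k[\check\theta\notin J_u]\le s_k(J_u)$ over $u\ge0$ gives
\begin{equation}
\mathbb E_k[c(\check\theta)]\le\sum_l\frac{w_l}{w_k}F(\hat\rho_k,\hat\rho_l)\,c(\theta_l).
\label{eq:cost}
\end{equation}
One measurement satisfies this for all $k$ and all such costs.

\subsection{Success-probability guarantees}

For a continuous model, choose a grid of spacing $h\le2\delta$. Define the matrix of distant fidelities by
\begin{equation}
\boldsymbol F^{\rm far}_{kl}\equiv
\begin{cases}
F_{kl}&\text{if }|\theta_k-\theta_l|>2\delta-h,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $2\delta/h$ is an integer, it contains exactly the pairs at distance $2\delta$ or more.

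\begin{result}[Bayesian and minimax lower bounds---mixed states]
\label{res:learning}
For every prior $\mu$,
\begin{equation}
\bar\eta_\PL(\mu,\delta)\ge\frac1{1+S_{\rm far}}-C(\mu),
\qquad
S_{\rm far}\equiv\sum_{k,l}\sqrt{\mu_k\mu_l}\,\boldsymbol F^{\rm far}_{kl}.
\label{eq:bayes}
\end{equation}
Moreover,
\begin{equation}
\arcsin\sqrt{1-\eta_\PL(\delta)}\le\arctan\sqrt\lambda+\beta.
\label{eq:minimax}
\end{equation}
\end{result}

Here, $\mu_k$ is the prior probability that $k(\theta)=k$, and $C(\mu)$ is the correction in Eq.~\eqref{eq:C}. The number $\lambda$ is the largest eigenvalue of $\boldsymbol F^{\rm far}$, which is at most its largest row sum. The angle $\beta\equiv\sup_\theta A(\hat\rho_\theta,\hat\rho_{\theta_{k(\theta)}})$ is at most $\Lambda h/2$. Both bounds use only pairwise fidelities. They are proved in Appendix~\ref{app:continuum}, together with the next two results.

For the uniform prior, $S_{\rm far}$ is what remains of $S_{\rm block}$ after all pairs within $2\delta-h$ are deleted. Equation~\eqref{eq:bayes} is therefore at least as strong as Eq.~\eqref{eq:old} whenever the deleted pairs carry half of $S_{\rm block}$ or more. Otherwise, for instance on the coarsest grid $h=2\delta$, the fidelity penalty in Eq.~\eqref{eq:old} can be the smaller one, by at most a factor of two. This factor is unavoidable: once nearby pairs are deleted, no coefficient below one is valid (Appendix~\ref{app:four}).

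Choosing the grid according to the speed gives a closed form.

\begin{result}[Minimax guarantee from the fidelity envelope]
\label{res:envelope}
For a model of speed $\Lambda$, with $T\equiv\int_{2\delta}^\infty f(u)\,\dd u$,
\begin{equation}
\sqrt{1-\eta_\PL(\delta)}\le\sqrt{2f(2\delta)+T/\delta}+3\left(\Lambda T/4\right)^{1/3}.
\label{eq:envelope}
\end{equation}
\end{result}

The right-hand side has no floor like Eq.~\eqref{eq:floor}, and it vanishes when distant states are orthogonal. Since $T\le|\Theta|f(2\delta)$, Eqs.~\eqref{eq:binary} and~\eqref{eq:envelope} give, for $2\delta<|\Theta|$,
\begin{equation}
\tfrac14f(2\delta)^2\le1-\eta_\PL(\delta)\le c_0\,f(2\delta)^{2/3},
\label{eq:sandwich}
\end{equation}
where $c_0$ depends only on $\Lambda|\Theta|$ and $|\Theta|/\delta$. In particular, it does not depend on the dimension. The power $2/3$ cannot be increased, even for commuting states (Appendix~\ref{app:power}).

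\subsection{One measurement for all precisions}

The measurement behind Result~\ref{res:envelope} is tuned to one value of $\delta$. Applying Result~\ref{res:interval} to several grids at once removes this dependence.

\begin{result}[Tail and mean-squared-error guarantees]
\label{res:mse}
Consider a model of speed $\Lambda$. Let $\bar f\ge f$ be nonincreasing and positive on $[0,|\Theta|]$, and suppose that $U(x)\equiv\int_x^\infty(u-x)\bar f(u)\,\dd u$ is finite. There is one POVM such that, for all $\theta\in\Theta$ and $x\ge0$,
\begin{equation}
\Prob_\theta\Big[|\check\theta-\theta|>x+\frac7{3\Lambda}\Big]\le9\Big(\frac{\Lambda^2U(x)}4\Big)^{2/3}.
\label{eq:tail}
\end{equation}
In particular, if $f(u)\le\e^{-\kappa^2u^2/2}$ with $0<\kappa\le\Lambda$, one POVM achieves
\begin{equation}
\sup_\theta\sqrt{\operatorname{MSE}_\theta}\le\frac7{3\Lambda}+\frac{\sqrt{7+4\ln(\Lambda/\kappa)}}\kappa.
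\label{eq:mse}
\end{equation}
\end{result}

Here, $\operatorname{MSE}_\theta\equiv\mathbb E_\theta[(\check\theta-\theta)^2]$. Gaussian decay is not essential. If $\bar f(u)=g(\Lambda u)$ with $g$ bounded and $g(z)=O(z^{-p})$ for some $p>5$, integrating Eq.~\eqref{eq:tail} gives $\sup_\theta\operatorname{MSE}_\theta\le c_g/\Lambda^2$, where $c_g$ depends only on $g$. Recall that $4\Lambda^2$ is the largest QFI of a regular model. Thus, if the fidelity decays on the scale set by the QFI, the Cram\'er--Rao value is attained up to a constant, in a single shot and over the whole interval.

\subsection{The multicopy error exponent}

Let $\eta^{(n)}_\PL(\delta)$ be the minimax success probability for $\hat\rho_\theta^{\otimes n}$. Let $R_-$ and $R_+$ be the lower and upper limits of $-\frac1n\ln[1-\eta^{(n)}_\PL(\delta)]$ as $n\to\infty$.

\begin{result}[Multicopy error exponent]
\label{res:exponent}
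For every continuous model and $0<2\delta<|\Theta|$,
\begin{equation}
-\ln f(2\delta)\le R_-\le R_+\le-2\ln f(2\delta).
\label{eq:exponent}
\end{equation}
There is a pure-state qubit model with $0<f(2\delta)<1$ for which $R_-=R_+=-\ln f(2\delta)$.
\end{result}

The last inequality follows from Eq.~\eqref{eq:binary}. The first inequality and the example are established in Appendix~\ref{app:exponent}.

The example also settles a question from Ref.~\cite{Meyer}. That work bounds the exponent from above by
\begin{equation}
\xi\equiv\inf_{|\theta-\theta'|>2\delta}\Big[-\ln\inf_{0<s<1}\Tr\hat\rho_\theta^{\,s}\hat\rho_{\theta'}^{\,1-s}\Big],
\end{equation}
the smallest Chernoff divergence of a distant pair. Its authors prove that $\xi$ is achievable for commuting states, and they expect the same for suitably regular quantum models. For pure states, $\xi=-2\ln f(2\delta)$, so our example achieves only $\xi/2$. Regularity does not close the gap: Appendix~\ref{app:regular} shows that $R_+/\xi$ comes arbitrarily close to $1/2$ for injective, full-rank qubit models that are polynomial in $\theta$.

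\subsection{Comparison with prior work}

The closest earlier result is Eq.~\eqref{eq:old}. It descends from the fidelity bound of Barnum and Knill for exact identification~\cite{BK,AM,Montanaro}. For that task, Cheng and Liu bounded the error by eight times the sum of the binary Helstrom errors~\cite{CL}, and Lee and Lami reduced the coefficient to the optimal value four~\cite{LL}. These bounds can be much stronger than fidelity bounds when the label must be found exactly. They involve all pairs, however, and applying them to blocks retains the errors at the boundaries. Lee and Lami list continuous labels and score functions as an open direction. Results~\ref{res:interval}--\ref{res:mse} give pairwise bounds for real-valued labels. Appendix~\ref{app:four} shows that no multiple of the Helstrom errors of the distant pairs can replace their fidelities.

When all distant states are pure and exactly orthogonal, the case $J=I_k$ of Result~\ref{res:interval} follows from work of Kribs, Mintah, Nathanson, and Pereira on chordal graphs~\cite{KMNP}. Related zero-error criteria appear in Ref.~\cite{JLRS}. Gram--Schmidt measurements were used for multiple testing by Nussbaum and Szko{\l}a, who also perturb the vectors in a larger space~\cite{NS}, and by Li~\cite{Li}. The new step here is the exact cancellation of selected overlaps at a cost equal to the fidelity, carried out for all intervals $J$ at once.

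Classically, Eq.~\eqref{eq:cost} is the union--Bhattacharyya bound for maximum-likelihood estimation. Result~\ref{res:mse} is a quantum counterpart of the Hellinger-based bounds of Le Cam~\cite{LeCam} and of Ibragimov and Has'minskii~\cite{IH}. Their proofs compare many hypotheses on the same data, which need not be possible for noncommuting states.

For many copies, Ref.~\cite{Meyer} achieves the worst pairwise rate of a given measurement sequence. This leaves open how to find one sequence that serves all pairs. For testing between two sets of states, fidelity-based achievability is known~\cite{AM,SPJ}, and our dimension count resembles that of Ref.~\cite{SPJ}. It is also known that composite exponents can fall below pairwise ones~\cite{MSW}. Our qubit example brings this effect into one-parameter learning through phase averaging, an idea from hypothesis testing under group symmetry~\cite{HMH}.

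\section{Applications}
\label{sec:applications}

We apply the guarantees to the phase-agnostic Rabi problem of Ref.~\cite{BGJC}. A spin starts in its ground state and decays at rate $\gamma$ into a bosonic vacuum. It is driven resonantly with an unknown Rabi frequency $\Omega\in[0,\gamma/2]$ and a uniformly random phase. At time $t>0$, the spin and the emitted field are measured jointly. For two frequencies differing by $\Delta$, that work shows that the fidelity of the phase-averaged states is
\begin{equation}
F=\e^{-\gamma t/4}\Big[\cosh\nu t+\frac\gamma{4\nu}\sinh\nu t\Big],
\qquad
\nu\equiv\sqrt{\frac{\gamma^2}{16}-\frac{\Delta^2}4},
\label{eq:rabiF}
\end{equation}
and that
\begin{equation}
1-F^2\le L^2\Delta^2,
\qquad
L\equiv\frac1\gamma\sqrt{\gamma t-2+2\e^{-\gamma t/2}}.
\label{eq:rabiL}
\end{equation}

Appendix~\ref{app:rabi} shows that the model has speed $\Lambda=L$ and that $f(u)\le\e^{-L^2u^2/2}$ at every time. Let $\delta_*$ be the infimum of the tolerances with $\eta_\PL(\delta)\ge3/4$. Equations~\eqref{eq:binary} and~\eqref{eq:minimax} then give
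\begin{equation}
\min\Big\{\frac\gamma4,\frac\pi{12L}\Big\}\le\delta_*\le\min\Big\{\frac\gamma4,\frac5{4L}\Big\}.
\label{eq:rabibracket}
\end{equation}
The two sides differ by a factor of at most $15/\pi<5$, including in the transient regime. Results~\ref{res:envelope} and~\ref{res:mse} give, respectively,
\begin{equation}
1-\eta_\PL(\delta)\le7\,\e^{-4L^2\delta^2/3},
\qquad
\inf_{\mathcal M}\sup_\Omega\sqrt{\operatorname{MSE}_\Omega}\le\frac5L.
\label{eq:rabitail}
\end{equation}
Since $L^2\sim t/\gamma$, the failure probability at fixed $\delta$ decays exponentially in time. By Eq.~\eqref{eq:floor}, the block guarantee cannot certify a decay faster than $t^{-1/2}$.

At long times, Eq.~\eqref{eq:old} reaches $3/4$ only for $\delta>44/L$ (Appendix~\ref{app:rabi}). The value $1.25/L$ in Eq.~\eqref{eq:rabibracket} is 35 times smaller, and it holds for every $\Omega$ rather than on average. A leading-order estimate suggests that retuning the grid in Eq.~\eqref{eq:old} would give about $16/L$. This comparison is between fidelity-only bounds. Reference~\cite{BGJC} also evaluates the PGM numerically over a restricted range, using more information about the states, and we make no comparison with that calculation.

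\section{Discussion}
\label{sec:discussion}

For a single parameter, the fidelities that obstruct learning also suffice to guarantee it, once the speed of the model is known. The nearby pairs in the earlier guarantee came from the choice of measurement and from the division into blocks.

The order of the real line is essential. With two parameters, all distant pairs can be orthogonal while every measurement fails with probability at least $\sin^2(\pi/8)$ (Appendix~\ref{app:two}). A weaker statement survives. In Bayesian estimation, the optimal total MSE is at most twice the sum of the optimal MSEs of the separate coordinates~\cite{ABR}. Applying Eq.~\eqref{eq:cost} to each coordinate, with $w_k=\sqrt{\mu_k}$, therefore bounds the optimal total MSE of a finite ensemble by $2\sum_{k,l}\sqrt{\mu_k\mu_l}F_{kl}\|\boldsymbol\theta_k-\boldsymbol\theta_l\|^2$.

Two questions remain. Equation~\eqref{eq:exponent} gives the best exponent that $f(2\delta)$ can guarantee, but it determines the exponent of a given noncommuting model only within a factor of two. In addition, although our measurement is explicit, we do not know when it can be implemented efficiently.

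\section*{AI disclosure}
This manuscript, including its proofs, was written by an AI system.

\section*{Data Availability}
No data or code were produced. All numerical constants are direct evaluations of the displayed formulas.

\appendix

\section{Proof of the interval guarantee}
\label{app:interval}

We prove Result~\ref{res:interval}, writing $F_{kl}=F(\hat\rho_k,\hat\rho_l)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{Reduction to finitely many intervals}

Let $x_1<\dots<x_N$ be the distinct endpoints of the intervals $I_k$. These will be the outcomes. Given $J\supseteq I_k$, let $J'\subseteq J$ be the convex hull of the endpoints that lie in $J$. Then $J'\supseteq I_k$. If some $I_l$ meets $J$, it either has an endpoint in $J$ or contains $J$, and in both cases it meets $J'$. Hence $s_k(J')=s_k(J)$. It suffices to treat the finitely many pairs $(k,J)$ with $J=[x_a,x_b]\supseteq I_k$.

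\subsection{Cancelling the overlaps}

Define $\mathcal K\equiv\mathcal H\oplus\bigoplus_{k<l}\mathcal H_{\{k,l\}}$, where each $\mathcal H_{\{k,l\}}$ is a copy of $\mathcal H$. Let $V:\mathcal H\to\mathcal K$ be the inclusion of the first summand.

For $k<l$, take the polar decomposition $\sqrt{\hat\rho_k}\sqrt{\hat\rho_l}=YQ$. Here, $Q\ge0$, $\Tr Q=F_{kl}$, and $Y^\dagger Y$ is the support projector of $Q$. Define two operators from $\mathcal H$ to $\mathcal H_{\{k,l\}}$ by
\begin{equation}
B_{kl}\equiv\sqrt{w_l/w_k}\;Q^{1/2}Y^\dagger,
\qquad
B_{lk}\equiv-\sqrt{w_k/w_l}\;Q^{1/2}.
\end{equation}
For either order of the indices, they satisfy
\begin{equation}
B_{kl}^\dagger B_{lk}=-\sqrt{\hat\rho_k}\sqrt{\hat\rho_l},
\qquad
\|B_{kl}\|_2^2=\frac{w_l}{w_k}F_{kl}.
\end{equation}
For each pair $(k,J)$, define $W_{k,J}:\mathcal H\to\mathcal K$ by
\begin{equation}
W_{k,J}\equiv\sqrt{\hat\rho_k}\;\oplus\bigoplus_{l\,:\,I_l\cap J=\emptyset}B_{kl},
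\end{equation}
with zero in the remaining summands. Then
\begin{equation}
\|W_{k,J}\|_2^2=1+s_k(J),
\qquad
\Tr\big[W_{k,J}^\dagger V\sqrt{\hat\rho_k}\big]=\Tr\hat\rho_k=1.
\label{eq:Wnorm}
\end{equation}

Consider two pairs $(k,J)$ and $(l,J')$ with $J\cap J'=\emptyset$. Since $I_k\subseteq J$ and $I_l\subseteq J'$, we have $k\ne l$, $I_l\cap J=\emptyset$, and $I_k\cap J'=\emptyset$. Thus $W_{k,J}$ contains $B_{kl}$, and $W_{l,J'}$ contains $B_{lk}$. The only summands that the two operators share are $\mathcal H$ and $\mathcal H_{\{k,l\}}$. Therefore,
\begin{equation}
W_{k,J}^\dagger W_{l,J'}=\sqrt{\hat\rho_k}\sqrt{\hat\rho_l}+B_{kl}^\dagger B_{lk}=0.
\label{eq:orth}
\end{equation}

\subsection{The measurement}

For $1\le m<N$, let $P_m$ project onto the closed span of the ranges of all $W_{k,J}$ with $\max J\le x_m$. Set $P_0=0$, and let $P_N$ be the identity on $\mathcal K$. These projectors increase with $m$, so
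\begin{equation}
\hat M_m\equiv V^\dagger(P_m-P_{m-1})V,\qquad m=1,\dots,N,
\end{equation}
is a POVM on $\mathcal H$. On outcome $m$, we report $x_m$.

Fix $(k,J)$ with $J=[x_a,x_b]$, and let $\Pi\equiv P_b-P_{a-1}$. By construction, $P_bW_{k,J}=W_{k,J}$. Every interval that contributes to $P_{a-1}$ is disjoint from $J$, so Eq.~\eqref{eq:orth} gives $P_{a-1}W_{k,J}=0$. Hence $\Pi W_{k,J}=W_{k,J}$. By Eq.~\eqref{eq:Wnorm} and the Cauchy--Schwarz inequality,
\begin{equation}
1=\Big|\Tr\big[W_{k,J}^\dagger\Pi V\sqrt{\hat\rho_k}\big]\Big|^2
\le\|W_{k,J}\|_2^2\,\big\|\Pi V\sqrt{\hat\rho_k}\big\|_2^2
=[1+s_k(J)]\,\Prob_k[\check\theta\in J].
\end{equation}
This proves Result~\ref{res:interval}.

\section{Guarantees for continuous models}
\label{app:continuum}

\subsection{Proof of Result~\ref{res:learning}}

Assign to the grid point $\theta_k$ the interval
\begin{equation}
I_k\equiv[\theta_k-\delta+h/2,\;\theta_k+\delta-h/2].
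\label{eq:Ik}
\end{equation}
An outcome in $I_k$ is within $\delta$ of every $\theta$ with $|\theta-\theta_k|\le h/2$. Moreover, $I_k\cap I_l=\emptyset$ exactly when $|\theta_k-\theta_l|>2\delta-h$. Write $s_k\equiv s_k(I_k)$.

For the Bayesian bound, discard the points with $\mu_k=0$ and set $w_k=\sqrt{\mu_k}$. Then $\sum_k\mu_ks_k=S_{\rm far}$, and Jensen's inequality gives $\sum_k\mu_k/(1+s_k)\ge1/(1+S_{\rm far})$. Replacing $\hat\rho_{\theta_{k(\theta)}}$ by $\hat\rho_\theta$ changes any probability by at most $\sqrt{1-F^2}$. Averaging over $\mu$ proves Eq.~\eqref{eq:bayes}.

For the minimax bound, note that $\boldsymbol F^{\rm far}$ is symmetric and has nonnegative entries. On each of its irreducible blocks, let $w$ be a positive Perron eigenvector. Then $s_k\le\lambda$ for all $k$, so
\begin{equation}
\Prob_{\theta_k}[\check\theta\notin I_k]\le\frac\lambda{1+\lambda}=\sin^2\!\big(\arctan\sqrt\lambda\big).
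\end{equation}
Applying Eq.~\eqref{eq:angle} to the event $\check\theta\notin I_{k(\theta)}$ proves Eq.~\eqref{eq:minimax}.

\subsection{Proof of Result~\ref{res:envelope}}

Equation~\eqref{eq:minimax} implies $\sqrt{1-\eta_\PL(\delta)}\le\sqrt\lambda+\Lambda h/2$. Take $h=2\delta/m$ for a positive integer $m$. Since $f$ is nonincreasing,
\begin{equation}
\lambda\le2\sum_{j\ge m}f(jh)\le2f(2\delta)+\frac{mT}\delta.
\label{eq:rowsum}
\end{equation}
If $T=0$, let $m\to\infty$. Otherwise, set $y\equiv(\Lambda T/4)^{1/3}$ and $m=\lceil\Lambda\delta/y\rceil$. Then $\Lambda h/2\le y$ and $\lambda\le2f(2\delta)+T/\delta+4y^2$. Subadditivity of the square root gives Eq.~\eqref{eq:envelope}.

\subsection{Proof of Result~\ref{res:mse}}

Set $r\equiv1/\Lambda$ and $\bar T(x)\equiv\int_x^\infty\bar f(u)\,\dd u$, so that $U(x)=\int_x^\infty\bar T(u)\,\dd u$. For each integer level $m\ge0$, define
\begin{equation}
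y_m\equiv\big(\Lambda^2U(mr)/4\big)^{1/3},\qquad h_m\equiv2ry_m.
\end{equation}
Keep the finitely many levels with $mr<|\Theta|$ and $y_m\le1/3$. For these, $0<h_m\le2r/3$. At each kept level, take a grid of spacing $h_m$. Give each of its points the weight $h_m$ and the centered interval of radius $(m+1)r$. Apply Result~\ref{res:interval} to the points of all kept levels together, and move the outcome to the nearest point of $\Theta$. If no level is kept, report a fixed point of $\Theta$.

Fix a point of level $m$. A point of level $m'$ has a disjoint interval only if its distance $d$ exceeds $(m+m'+2)r$. For such a point,
\begin{equation}
h_{m'}\bar f(d)\le\int_{d-h_{m'}}^d\bar f(u)\,\dd u.
\end{equation}
On each side of the fixed point, these integration ranges do not overlap, and they lie above $(m+m'+1)r$. The penalty for the fixed point's own interval is therefore
\begin{equation}
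s\le\frac2{h_m}\sum_{m'\ge0}\bar T\big((m+m'+1)r\big)\le\frac{2U(mr)}{rh_m}=4y_m^2.
\end{equation}
Every $\theta$ is within $h_m/2\le r/3$ of a point of level $m$, at Bures angle at most $y_m$. Since the sine is $1$-Lipschitz, Eq.~\eqref{eq:angle} gives
\begin{equation}
\Prob_\theta\big[|\check\theta-\theta|>(m+\tfrac43)r\big]\le(2y_m+y_m)^2=9y_m^2.
\end{equation}
This also holds at the other levels: either $9y_m^2>1$, or $mr\ge|\Theta|$ and the event is impossible. Given $x\ge0$, take $m=\lceil x/r\rceil$. Then $(m+\frac43)r\le x+\frac73r$ and $U(mr)\le U(x)$, which proves Eq.~\eqref{eq:tail}.

For $\bar f(u)=\e^{-\kappa^2u^2/2}$, we have
\begin{equation}
U(x)=\int_0^\infty v\,\e^{-\kappa^2(x+v)^2/2}\,\dd v\le\kappa^{-2}\e^{-\kappa^2x^2/2}.
\end{equation}
Let $Z\equiv\max\{0,|\check\theta-\theta|-\frac73r\}$ and $b\equiv9(\Lambda/2\kappa)^{4/3}\ge1$. Then
\begin{equation}
\mathbb E_\theta[Z^2]\le\int_0^\infty2x\min\{1,b\,\e^{-\kappa^2x^2/3}\}\,\dd x
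=\frac{3(1+\ln b)}{\kappa^2}\le\frac{7+4\ln(\Lambda/\kappa)}{\kappa^2}.
\end{equation}
Minkowski's inequality gives Eq.~\eqref{eq:mse}.

\section{The multicopy error exponent}
\label{app:exponent}

\subsection{Achievability}

First let $\dim\mathcal H=d<\infty$. Expanding $\hat\rho^{\otimes n}$ in monomials of the $d^2$ real coordinates of $\hat\rho$ shows that all such powers lie in a real vector space of dimension at most $D_n\equiv(n+1)^{d^2}$.

Fix a grid of spacing $h<\delta$ with $K$ points. For each $k$, consider the compact set of states $\hat\rho_\theta^{\otimes n}$ with $|\theta-\theta_k|\le h/2$. From this set, choose a basis $\hat\sigma_{k1},\hat\sigma_{k2},\dots$ of its real span that maximizes the absolute determinant, as in Auerbach's lemma. By Cramer's rule, every state in the set equals $\sum_jc_j\hat\sigma_{kj}$ with $|c_j|\le1$. Hence
\begin{equation}
\hat\rho_\theta^{\otimes n}\le\sum_j\hat\sigma_{kj}\qquad\text{whenever }|\theta-\theta_k|\le h/2.
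\label{eq:dominate}
\end{equation}

Apply Result~\ref{res:interval} to all the $\hat\sigma_{kj}$, with equal weights and the intervals $I_k$ of Eq.~\eqref{eq:Ik}. Two of these states with disjoint intervals have parameters more than $2\delta-2h$ apart. Since fidelity is multiplicative, each state fails with probability at most $KD_nf(2\delta-2h)^n$. Equation~\eqref{eq:dominate} then gives
\begin{equation}
1-\eta^{(n)}_\PL(\delta)\le KD_n^2\,f(2\delta-2h)^n.
\end{equation}
Thus $R_-\ge-\ln f(2\delta-2h)$. By compactness and continuity, $f(2\delta-2h)\to f(2\delta)$ as $h\to0$.

In infinite dimension, take finite-rank projectors $\hat\Pi_m$ increasing to the identity. Apply to each copy the channel
\begin{equation}
\hat\rho\mapsto\hat\Pi_m\hat\rho\hat\Pi_m\oplus\Tr[(\hat{\mathbb I}-\hat\Pi_m)\hat\rho].
\end{equation}
These channels contract the trace distance and converge pointwise to $\hat\rho\mapsto\hat\rho\oplus0$, so they converge uniformly on the compact model. The Powers--St{\o}rmer inequality~\cite{PS},
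\begin{equation}
\big\|\sqrt{\hat\rho}-\sqrt{\hat\sigma}\big\|_2^2\le\|\hat\rho-\hat\sigma\|_1,
\label{eq:PS}
\end{equation}
shows that $F$ is uniformly continuous. The envelopes $f_m$ of the truncated models therefore satisfy $f_m(2\delta)\to f(2\delta)$. Since $R_-\ge-\ln f_m(2\delta)$ for every $m$, the first inequality in Eq.~\eqref{eq:exponent} follows.

\subsection{A qubit model that attains the bound}

Let $\Theta=[-\frac32,\frac32]$, $\delta=1$, and $0<\varphi<\pi/2$. Let $\chi(\theta)$ be the point of $[-\frac12,\frac12]$ nearest to $\theta$, and define
\begin{equation}
\ket{\psi_\theta}\equiv\cos\alpha(\theta)\ket0+\e^{4\pi\mathrm i\theta}\sin\alpha(\theta)\ket1,
\qquad
\alpha(\theta)\equiv\frac\pi4+\varphi\,\chi(\theta).
\end{equation}
If $\theta'-\theta\ge2$, then $\theta\le-\frac12$ and $\theta'\ge\frac12$. The overlap then has modulus at most $\cos\varphi$, with equality at $\theta'=-\theta=1$. Thus $f(2)=\cos\varphi$.

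Draw $\theta$ uniformly from $[-\frac32,-1)\cup(1,\frac32]$. A successful estimate has the sign of $\theta$. On each of the two pieces, $\alpha$ is constant and the phase makes one full turn. The two averaged $n$-copy states are therefore diagonal in the Dicke basis, with binomial weights of parameters $p_\pm=(1\pm\sin\varphi)/2$. For even $n$, they give the same weight to the state with $n/2$ excitations. The probability of a wrong sign is at least half of this weight, so
\begin{equation}
1-\eta^{(n)}_\PL(1)\ge\frac12\binom n{n/2}(p_+p_-)^{n/2}\ge\frac{\cos^n\varphi}{2(n+1)}.
\end{equation}
The failure probability is nonincreasing in $n$, which covers odd $n$. Hence $R_+\le-\ln\cos\varphi$, and Result~\ref{res:exponent} is proved.

\subsection{Persistence of the gap for regular models}
\label{app:regular}

Consider any qubit model with $\hat\rho_\theta\ge(1-\epsilon)\ket{\psi_\theta}\!\bra{\psi_\theta}$ for all $\theta$. Under any measurement, its $n$-copy failure probability is at least $(1-\epsilon)^n$ times that of the pure model. Its states are also within trace norm $2\epsilon$ of the pure ones. Using $s=1/2$ in the definition of $\xi$, together with Eq.~\eqref{eq:PS}, we obtain
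\begin{equation}
R_+\le-\ln[(1-\epsilon)\cos\varphi],
\qquad
\xi\ge-\ln\big[\cos^2\varphi+2\sqrt{2\epsilon}\big].
\end{equation}
The ratio of these bounds tends to $1/2$ as $\epsilon\to0$.

The condition holds, and the states have full rank, for every model within operator norm $\epsilon/4$ of $(1-\epsilon)\ket{\psi_\theta}\!\bra{\psi_\theta}+\epsilon\hat{\mathbb I}/2$. A Bernstein polynomial of this curve, of sufficiently high degree, is such a model. Bernstein approximation preserves monotonicity and endpoint values, so $\Tr\hat\rho_\theta\hat\sigma_z$ is a monotone, nonconstant polynomial. It is therefore strictly monotone, and the model is injective.

\section{Optimality of the single-shot bounds}

\subsection{Four qubit states}
\label{app:four}

Take qubit states with $\braket{\psi_1|\psi_4}=g\in(0,1)$, $\psi_3\perp\psi_1$, and $\psi_2\perp\psi_4$. Let $I_k=[k-\frac12,k+\frac12]$. The pairs with disjoint intervals are $\{1,3\}$, $\{2,4\}$, and $\{1,4\}$. With equal weights, Result~\ref{res:interval} guarantees success probabilities $p_2=p_3=1$ and $p_1,p_4\ge1/(1+g)$.

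Conversely, suppose that a POVM has $p_2=p_3=1$. Let $\hat E_1$ and $\hat E_4$ be its effects for $I_1$ and $I_4$. Then $\hat E_1$ annihilates $\psi_3$ and $\hat E_4$ annihilates $\psi_2$, so $\hat E_k=p_k\ket{\psi_k}\!\bra{\psi_k}$ for $k=1,4$. This is the constraint familiar from unambiguous discrimination. Evaluating $\hat E_1+\hat E_4\le\hat{\mathbb I}$ on the unit vector along $\psi_1+\psi_4$ gives
\begin{equation}
p_1+p_4\le\frac2{1+g}.
\label{eq:usd}
\end{equation}
Thus none of the four guarantees can be raised while the others are kept.

Now take the prior $(\epsilon,\frac12-\epsilon,\frac12-\epsilon,\epsilon)$, for which $S_{\rm far}=2\epsilon g$. Let $P_{\rm err}$ be the optimal Bayesian failure probability. We may restrict the outcomes to $\{\frac32,\frac52,\frac72\}$, so the POVMs form a compact set. Since $P_{\rm err}\le2\epsilon$, every limit point of optimal POVMs as $\epsilon\to0$ has $p_2=p_3=1$. Equation~\eqref{eq:usd} therefore gives
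\begin{equation}
\liminf_{\epsilon\to0}\frac{P_{\rm err}}{S_{\rm far}}\ge\frac1{1+g}.
\end{equation}
Letting $g\to0$ rules out a universal bound $P_{\rm err}\le cS_{\rm far}$ with $c<1$.

The prior-weighted Helstrom errors of the three distant pairs sum to $\epsilon(1-\sqrt{1-g^2})\le\epsilon g^2$. No constant multiple of this sum can bound $P_{\rm err}$, which is of order $\epsilon g$.

\subsection{The power $2/3$}
\label{app:power}

Again let $\Theta=[-\frac32,\frac32]$ and $\delta=1$. Define $\hat\tau_\theta\equiv\operatorname{diag}(\cos^2\alpha,\sin^2\alpha)$, with $\alpha=\frac\pi4+\frac\pi2\chi(\theta)$ and $\chi$ as in Appendix~\ref{app:exponent}. Split each of $[-\frac32,-1]$ and $[1,\frac32]$ into $N$ equal pieces. On each piece, let $b(\theta)$ be the distance to its nearer endpoint, and set $b=0$ on $[-1,1]$.

Let $\hat\sigma_\theta$ be a classical state on an $N\times N$ array. It is uniform on row $i$ in the $i$th left piece, and uniform on column $i$ in the $i$th right piece. Consider the commuting model
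\begin{equation}
\hat\rho_\theta\equiv\cos^2b(\theta)\,\hat\tau_\theta\;\oplus\;\sin^2b(\theta)\,\hat\sigma_\theta.
\end{equation}
Only one of $\alpha$ and $b$ varies at a time, and $\hat\sigma_\theta$ changes only where $b=0$. The model therefore has speed $\pi/2$ for every $N$.

Let $q\equiv\sin^2(1/4N)$. For parameters at distance at least $2$, the states $\hat\tau_\theta$ are orthogonal. A row and a column have fidelity $1/N$. Hence $f(2)=q/N$.

Draw $\theta$ uniformly from the $2N$ midpoints of the pieces. With probability $q$, the sample lies in the array, where it is uniform for either sign of $\theta$. Since success requires the correct sign,
\begin{equation}
1-\eta_\PL(1)\ge\frac q2\ge\frac16f(2)^{2/3},
\end{equation}
where we used $qN^2\ge\sin^2(1/4)>1/27$. As $N\to\infty$, $f(2)\to0$ with $\Lambda$, $\delta$, and $\Theta$ fixed. The power $2/3$ in Eq.~\eqref{eq:sandwich} is therefore optimal.

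\subsection{Failure for two parameters}
\label{app:two}

Place $\ket0,\ket1$ at $(\pm1,0)$ and $\ket+,\ket-$ at $(0,\pm1)$. Accept estimates within Euclidean distance $\delta\in(1/\sqrt2,1)$. The only pairs with disjoint acceptance disks are the two orthogonal pairs. Each outcome is accepted for at most two states, which must be adjacent, and the sum of their projectors has norm $1+1/\sqrt2$. The traces of the POVM elements sum to $2$, so the average success probability is at most $\frac12(1+1/\sqrt2)=\cos^2(\pi/8)$. This is the usual two-to-one quantum random access code, and also the four-cycle obstruction of Ref.~\cite{KMNP}.

\section{Auxiliary calculations for Rabi-frequency learning}
\label{app:rabi}

\subsection{Speed and envelope}

Equation~\eqref{eq:rabiL} gives $A\le\arcsin(L|\Delta|)$ for $L|\Delta|\le1$. Subdividing a frequency interval ever more finely and using the triangle inequality gives $A\le L|\Delta|$.

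As a function of time, the fidelity in Eq.~\eqref{eq:rabiF} is positive and solves $\ddot F+\frac\gamma2\dot F+\frac{\Delta^2}4F=0$, with $F(0)=1$ and $\dot F(0)=0$. The rate $v\equiv-\dot F/F$ therefore satisfies $v(0)=0$ and
\begin{equation}
\dot v=v^2-\frac\gamma2v+\frac{\Delta^2}4\ge-\frac\gamma2v+\frac{\Delta^2}4.
\end{equation}
Hence $v(t)\ge\frac{\Delta^2}{2\gamma}(1-\e^{-\gamma t/2})$. Integrating gives $-\ln F\ge L^2\Delta^2/2$.

\subsection{The certified precision}

Take $\delta=5/(4L)$ and $h=1/(4L)$. Then $\beta\le1/8$, and the first inequality in Eq.~\eqref{eq:rowsum} gives $\lambda\le2\sum_{j\ge10}\e^{-j^2/32}<0.174$. Since
\begin{equation}
\arctan\sqrt{0.174}+\tfrac18<0.521<\tfrac\pi6,
\end{equation}
Eq.~\eqref{eq:minimax} gives $\eta_\PL(\delta)>3/4$. Reporting the midpoint of the range always achieves $\delta=\gamma/4$. Conversely, if $\delta<\min\{\gamma/4,\pi/(12L)\}$, then $f(2\delta)\ge\cos(2L\delta)>\sqrt3/2$, and Eq.~\eqref{eq:binary} gives $\eta_\PL(\delta)<3/4$. This proves Eq.~\eqref{eq:rabibracket}.

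With $z\equiv L\delta$, the Gaussian envelope gives $T\le\e^{-2z^2}/(2zL)$. For $z\ge1$, Eq.~\eqref{eq:envelope} yields
\begin{equation}
\sqrt{1-\eta_\PL(\delta)}\le\sqrt{5/2}\;\e^{-z^2}+\tfrac32\e^{-2z^2/3}\le\sqrt7\,\e^{-2z^2/3}.
\end{equation}
For $z<1$, the last expression exceeds one. This proves the first bound in Eq.~\eqref{eq:rabitail}. The second is Eq.~\eqref{eq:mse} with $\kappa=\Lambda=L$, since $\frac73+\sqrt7<5$.

\subsection{The block guarantee at long times}

Let $t\to\infty$ with $z=L\delta$ fixed and $h=0.1/L$. At separation $x/L$, Eq.~\eqref{eq:rabiF} tends to $\e^{-x^2/2}$. Asymptotically, a fraction $\min\{1,j/\ell\}$ of the pairs at distance $jh$ lie in different blocks. The Gaussian envelope allows dominated convergence, so
\begin{equation}
\tfrac12S_{\rm block}+C(\mu_U)\longrightarrow
\sum_{j\ge1}\min\{1,j/\ell\}\,\e^{-j^2/200}+20\int_0^{0.05}\sqrt{1-\e^{-x^2}}\,\dd x.
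\end{equation}
The second term exceeds $0.0249$. The first decreases with $\ell$ and exceeds $99.9/440$ at $\ell=440$. Their sum is thus above $1/4$ unless $\ell>440$, which requires $z>44$.

For a general spacing with $Lh\ll1\ll L\delta$, the same two terms are approximately $1/(L^2h\delta)+Lh/4$. The minimum over $h$ is $(L\delta)^{-1/2}$, which gives the estimate $16/L$ quoted in Sec.~\ref{sec:applications}.

\end{document}
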